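\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ER}{\ensuremath{\exists\mathbb R}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\eps}{\varepsilon}

\title{Recognizing Unit Disk Contact Trees Is \ER-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a unit disk contact graph if its vertices can be represented by interior-disjoint congruent disks that touch exactly when the vertices are adjacent. Recognizing these graphs is known to be \ER-complete in general, and \NP-hard for outerplanar graphs and for embedded trees. We show that the problem is \ER-complete for trees, whether or not an embedding is prescribed. This holds even for trees of maximum degree~5 and bounded pathwidth. The reduction rests on a small tree that squares the slack between its disks. It also yields trees whose representations all require doubly exponential precision.
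\end{abstract}

\section{Introduction}

A \emph{unit disk contact representation} (UDC representation) of a graph assigns congruent, interior-disjoint disks in the plane to its vertices, so that the touching pairs of disks are precisely the edges. Graphs with such a representation are called \emph{UDC graphs} or penny graphs. In a \emph{weak} representation, the disks of non-adjacent vertices may touch as well. The class \ER\ consists of the problems that reduce in polynomial time to deciding whether a system of integer polynomial equations and inequalities has a real solution. It contains \NP, and it contains UDC recognition.

Disk graphs are a standard model for wireless networks~\cite{Hale}, and contact representations are a classical topic in graph drawing. With arbitrary radii, every planar graph has one~\cite{Koebe}. With equal radii, Breu and Kirkpatrick~\cite{BK} proved that recognition is \NP-hard. Klemz, N\"ollenburg and Prutkin~\cite{KNP} extended this to outerplanar graphs, with or without a given embedding, and asked about trees. Bowen et al.~\cite{Bowen} showed \NP-hardness for embedded trees. For weak representations, \NP-hardness is known for embedded caterpillars~\cite{CCN} and for trees without an embedding~\cite{Cleve}. Recently, Lubiw and Schaefer~\cite{LS} proved that UDC recognition is \ER-complete for general graphs. For trees, they showed that rational coordinates of doubly exponential precision suffice, and they listed even \NP-hardness as open when no embedding is given. In this paper we show that UDC recognition is \ER-complete for trees, both with and without an embedding (Theorem~\ref{thm:main}). This determines the complexity for outerplanar graphs too. We also show that some trees need doubly exponential precision (Theorem~\ref{thm:precision}).

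The main obstacle is that nothing in a UDC representation of a tree is rigid, since every angle can be perturbed. We therefore force rigidity up to a doubly exponentially small error. Several ingredients come from earlier work. Chiu et al.~\cite{CCN} and Cleve~\cite{Cleve} force disks onto the triangular lattice in the weak model by using up all the room around a disk, and Klemz et al.~\cite{KNP} pass a lack of room along vertices of degree~4. Stresses and infinitesimal motions are standard tools for self-touching linkages~\cite{CDR}. Our algebraic step uses Peaucellier's inversor and a grid layout in the spirit of~\cite{Abel,LS}.

\section{Unit disk contact trees of high precision}\label{sec:precision}

In this section we construct trees in which a few disks are always extremely close to lattice positions. We show how to square a small error (Section~\ref{sub:square}), how to obtain a small error in the first place (Section~\ref{sub:straight}), and how to combine the two (Section~\ref{sub:press}).

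Disks have diameter~1. We identify the plane with $\mathbb C$ and each vertex with the center of its disk. A \emph{packing} of a tree is a weak representation: edges have length~1, and any two vertices have distance at least~1. A \emph{false contact} is a non-adjacent pair at distance~1. Thus UDC representations are packings without false contacts. We call a packing \emph{openable} if it is a limit of UDC representations. Trees are rooted, and the \emph{branch} of a vertex consists of the vertex and its descendants.

Let $\omega=e^{i\pi/3}$, and let $\Lambda=\mathbb Z+\mathbb Z\omega$ be the triangular lattice. Throughout, $(x,y)$ denotes the point $x+y\omega$. The lattice neighbors of the origin are $\pm(1,0)$, $\pm(0,1)$ and $\pm(-1,1)$. The \emph{mirror image} of $(x,y)$ is its complex conjugate $(x+y,-y)$. A vertex is \emph{$\eps$-located} at a point if it is within distance $\eps$ of it. We always assume that $\eps$ is smaller than a suitable absolute constant.

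\subsection{Squaring the error}\label{sub:square}

\begin{lemma}\label{lem:fill}
In a packing, let $v,a,b$ be $\eps$-located at $0,\omega^j,\omega^{j+k+1}$, where $0\le k\le5$. The counterclockwise angle at $v$ from $a$ to $b$ contains at most $k$ neighbors of $v$ other than $a$ and $b$. If it contains $k$, they are $O(\eps)$-located at $\omega^{j+1},\dots,\omega^{j+k}$.
\end{lemma}
\begin{proof}
Any two vertices at distance between $1$ and $1+2\eps$ from $v$ span an angle of at least $60^\circ-O(\eps)$ at $v$. The whole angle is $(k+1)60^\circ+O(\eps)$.
\end{proof}

Suppose that some vertices, including $v$ and its parent but no child of $v$, have been located at lattice points. Call the remaining lattice points \emph{free}. If $v$ has $f$ free lattice neighbors, then by Lemma~\ref{lem:fill} it has at most $f$ children. If it has exactly $f$, they are located at these points, and the error grows by a constant factor. We call this step \emph{saturating} $v$. It does not tell us which child is at which point.

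A vertex $v$ with parent $p$ is an \emph{$\eps$-port} if it has three children and there are two vertices $u,u'\ne p$ outside its branch that are within distance $1+\eps$ of $v$ and within distance $3/2$ of $p$. A \emph{splitter} is a vertex with three children, two of which have three children themselves.

\begin{lemma}\label{lem:square}
Let $v$ be an $\eps$-port in a packing.
\begin{enumerate}
\item[(a)] In suitable coordinates, $v,p,u,u'$ are $O(\eps)$-located at $(0,0),(-1,0),(-1,1),(0,-1)$, and the children of $v$ at $(0,1),(1,0),(1,-1)$. Each child that has three children is an $O(\eps)$-port.
\item[(b)] If $v$ is a splitter, its two children with three children are at $(0,1)$ and $(1,-1)$. Their children are $O(\eps)$-located at $(-1,2),(0,2),(1,1)$ and the mirror images of these points. Each of these six vertices that has three children is an $O(\eps^2)$-port.
\end{enumerate}
\end{lemma}
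\begin{proof}
(a) Six vertices are within distance $1+\eps$ of $v$. As in Lemma~\ref{lem:fill}, they form a regular hexagon up to an error of $O(\eps)$. Since $3/2<\sqrt3$, the vertices $u,u'$ are next to $p$ on it. For a child of $v$, its two neighbors on the hexagon show that it is a port.

(b) Each of the three positions of the children has three free lattice neighbors, and consecutive positions share one. Hence the two children in question are $a$ at $(0,1)$ and $c$ at $(1,-1)$, and the third child $b$ is at $(1,0)$. Saturating $a$ and $c$ locates their children $a_1,a_2,a_3$ and $c_1,c_2,c_3$ at the stated points, in the stated order.

Put $s(x,y)=|x-y|-1\ge0$. If vertices $o,n_0,\dots,n_5$ are $O(\eps)$-located at a lattice point and its six neighbors in cyclic order, then
\[
\sum_j s(o,n_j)=\sum_j s(n_j,n_{j+1})+O(\eps^2).
\]
Indeed, at $o=0$, $n_j=\omega^j$ both sides vanish. Their gradients agree there, because $\sum_j\omega^j=0$ and $(\omega^j-\omega^{j+1})+(\omega^j-\omega^{j-1})=\omega^j$.

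Add these equations for $o=v,a,c$. Tree edges contribute~0. The pairs $vu$, $vu'$, $au$, $ab$, $cu'$, $cb$ occur once on each side and cancel. Nothing remains on the left. On the right there remains the sum of $s$ over the consecutive pairs of the cycle
\[
p,\ u,\ a_1,\ a_2,\ a_3,\ b,\ c_3,\ c_2,\ c_1,\ u'.
\]
All its terms are nonnegative, so each is $O(\eps^2)$. For $a_j$ or $c_j$, its two neighbors on this cycle show that it is an $O(\eps^2)$-port.
\end{proof}

\subsection{Forcing a straight path}\label{sub:straight}

We use Oler's inequality~\cite{Oler}: a compact convex set of area $A$ and perimeter $L$ contains at most $2A/\sqrt3+L/2+1$ points of pairwise distance at least~1.

\begin{lemma}\label{lem:straight}
Fix $\eps>0$. Let $P$ be a tree with $W$ vertices and a distinguished path $x_{-1},\dots,x_3$, its \emph{base}. In polynomial time one can construct a tree $T$ with $O_\eps(W^6)$ vertices that contains many copies of $P$, attached only at the ends of their bases, and has the following properties.
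\begin{enumerate}
\item[(a)] In every packing of $T$, the base of some copy is $\eps$-located at $(-1,0),\dots,(3,0)$ in suitable coordinates.
\item[(b)] Suppose that $P$ has an openable packing with $x_j=(j,0)$, in which the vertices off the base have distance greater than~1 from all lattice points $(j,0)$ with $j\le-2$ or $j\ge4$. Then $T$ is a UDC graph.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c_0$ be a large absolute constant and $\kappa$ a large integer depending on $\eps$. Put
\[
D=4\kappa W,\quad h=2W,\quad J=D^2,\quad R=J(D+\tfrac12),\quad K=\lfloor4\pi D/\sqrt3\rfloor .
\]
We describe $T$ together with a placement. A \emph{period} is a path of $D+1$ edges. Its third edge has direction $\bar\omega$, and all others have direction~1. It contains the bases of $\kappa$ copies of $P$, whose vertices $x_0$ are its vertices number $2W,6W,\dots,D-2W$. A \emph{blade} consists of $J$ consecutive periods, where period $j$ starts at $j(D+\bar\omega)$ for $0\le j<J$. To the first vertex of period $j$ we attach a path with $h$ edges in direction $i$. This path continues in direction~1, as \emph{row} $j$, while its real part is at most $R+c_0D^2$.

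Take a regular polygon with $10hK$ unit sides. Attach a blade to every $(10h)$-th vertex by a path of two edges, so that this path and direction~1 of the blade point radially outward. Delete one other vertex of the polygon, and root the resulting tree $T$ on the polygon.

(b) Place all copies of $P$ as in the hypothesis. Since $\tan(2\pi/K)\ge\sqrt3/(2D)$, a blade lies within distance $h$ of the cone with apex at its first vertex and directions between $-2\pi/K$ and $0$. Let $\rho\ge10hK/(2\pi)$ be the distance of this apex from the center of the polygon. The $K$ cones have pairwise distance at least $\rho\sin(2\pi/K)>2h+1$, so different blades stay apart. Consecutive rows of a blade are consecutive rows of a triangular lattice. We thus have a packing, and its false contacts lie between consecutive rows or inside copies of $P$.

Turn the first edge of each period slightly clockwise, keeping the directions of all other edges. To first order this lowers each row relative to the previous one, so it separates the rows. Then replace the copies of $P$ by sufficiently close UDC representations, again keeping all other directions.

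(a) The constants in this paragraph do not depend on $\kappa$. Call the real part of a row vertex, in the above placement of its blade, its \emph{abscissa}. A row vertex of abscissa $x$ has depth at most $x+J/2+h+10hK+2=x+O(D^2)$. The set $U$ of row vertices of abscissa at most $R$ has size at least
\[
K\sum_{j<J}(J-j)(D+\tfrac12)\ \ge\ \frac{KR^2}{2D+1}\ =\ \frac{2\pi}{\sqrt3}R^2-O(D^5).
\]
In any packing, $U$ lies in a disk $\Delta$ about the root whose radius is between $R$ and $R+O(D^2)$. By Oler's inequality, $\Delta$ contains only $O(D^5)$ other vertices, with a constant independent of $c_0$. The rows with $j\ge J/2$ have at least $c_0D^5$ vertices outside $U$. So if $c_0$ is large, one of them lies outside $\Delta$.

The path from the root to this vertex has length at most $R+O(D^2)$, and its ends have distance at least $R$. It contains at least $\kappa D^2/2$ bases. By the triangle inequality, one of them has $|x_3-x_{-1}|\ge4-O(1/\kappa)$. For large $\kappa$, this base is within $\eps$ of a straight one.
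\end{proof}

\subsection{Forcing a precise wedge}\label{sub:press}

A vertex $q$ has an \emph{$\eta$-wedge} if, in suitable coordinates, its parent is $\eta$-located at $(0,0)$, the vertex $q$ at $(1,0)$, and four vertices outside its branch at $(0,1)$, $(0,2)$ and their mirror images. Let $C$ be the cone $\{(x,y):x,y\le0\}$. We call a packing of a rooted tree \emph{standard} if the root is at $(1,0)$ and every vertex within distance~5 of $C$ is at a lattice point $(j,l)$ with $j\ge1$ and $0\le l\le2$, or at the mirror image of such a point.

\begin{lemma}\label{lem:press}
Let $M$ be a tree with $N$ vertices whose root has three children, and let $k\ge N$ be even. In time polynomial in $k$ one can construct a tree $T$ with $O(k^6)$ vertices that has copies of $M$ as branches and satisfies the following.
\begin{enumerate}
\item[(a)] In every packing of $T$, the root of some copy of $M$ has an $O(2^{-2^{k-1}})$-wedge.
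\item[(b)] If $M$ has an openable standard packing, then $T$ is a UDC graph.
\end{enumerate}
\end{lemma}
\begin{proof}
We first define a tree called the \emph{press}. It contains a downward path $y_1,\dots,y_{10k}$ of vertices with three children each. If $10\nmid j$, the two children of $y_j$ off the path are leaves. If $10\mid j$ and $j<10k$, one of them is a leaf and the other has three leaf children. The last vertex $y_{10k}$ has children $a,b,c$. Both $a$ and $c$ have three children, each with one leaf child. The only child of $b$ is the root $q$ of a copy of $M$. Thus $y_{10},y_{20},\dots,y_{10k}$ are splitters.

Let $P$ consist of a base $x_{-1},\dots,x_3$, three leaves attached to $x_0$, and two presses attached to $x_1$ by their first vertices. We obtain $T$ from Lemma~\ref{lem:straight}, with a small absolute constant $\eps$.

(a) Take a copy of $P$ with a located base. Two leaves of $x_0$ are on the same side of the base, say above it. By Lemma~\ref{lem:fill}, they are located at $(-1,1)$ and $(0,1)$. If a press starts above the base, its first vertex is therefore located at $(1,1)$. Otherwise the first vertices of the two presses are located at $(1,-1)$ and $(2,-1)$. In both cases the vertex $y_1$ of some press is an $O(\eps)$-port.

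By Lemma~\ref{lem:square}, $y_{10}$ is an $O(\eps)$-port as well. Moreover, there is a constant $c_1\ge1$ such that if $y_{10j}$ is a $\delta$-port with $\delta\le1/c_1$, then $y_{10j+10}$ is a $c_1\delta^2$-port. Choose $\eps$ so that $y_{10}$ is a $1/(2c_1)$-port. Then $y_{10k}$ is a $2^{-2^{k-1}}$-port.

Apply Lemma~\ref{lem:square}(b) to $y_{10k}$. Saturating $b$ locates $q$ at $(2,0)$. After saturating $q$, the vertex at $(1,1)$ has only the free neighbor $(1,2)$, so its leaf is located there. The same holds for the mirror images. This is the required wedge.

(b) We first give a packing of $P$. Put $x_j$ at $(j,0)$ and the leaves of $x_0$ at $(-1,1)$, $(0,1)$ and $-i$. The first press starts at $(1,1)$. Its vertices with three children place them straight ahead and at $\pm60^\circ$. Its path takes ten steps in direction $\omega$, then ten in direction~1, and so on alternately. In coordinates with $y_{10k}$ at the origin, $b$ is at $(1,0)$. The leaves attached to $(-1,2)$, $(0,2)$, $(1,1)$ are at $(-2,3)$, $(0,2)+i$, $(1,2)$, respectively, and we use the mirror images on the other side. The first two of these leaves have no false contacts. Translate the given packing of $M$ so that $q$ is at $(2,0)$. Since $k\ge N$, it stays far above the base. The second press is the reflection of the first in the line of the base.

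We remove the false contacts by successive rotations. Each is so small that all distances greater than~1 remain so. Rotating a vertex $x$ about $v$ moves it away from $y$ whenever the angle $xvy$ increases. This includes the case in which the angle was zero.

At $x_0$, rotate the leaf $(-1,1)$ counterclockwise and $x_{-1}$ a little further, and rotate the branch of $x_1$ clockwise. This separates $(-1,1)$ from $(-1,0)$ and $(0,1)$, and it separates $(0,1)$ from $(1,0)$, $(1,1)$ and $(0,2)$. At $x_1$, rotate both presses away from $x_2$, which separates them from $x_2$ and $x_3$.

Next visit the vertices of each press that have three children and are not in $M$, from the top down. At each, rotate the two outer branches away from the middle one. In coordinates with this vertex at the origin and its parent at $(-1,0)$, the false contacts between the upper and the middle branch are among the following.
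\[
\begin{array}{c|ccc}
\text{upper branch}&(0,1)&(1,1)&(1,2)\\\hline
\text{middle branch}&(1,0),(1,1),(0,2)&(1,0),(2,0),(2,1)&(2,1),(2,2)
\end{array}
\]
In each pair the polar angle of the upper vertex is at least that of the other, so the contact opens. The lower branch is symmetric, and the two outer branches do not touch.

Finally, replace both copies of $M$ by sufficiently close UDC representations. This shows that our packing of $P$ is openable, and Lemma~\ref{lem:straight}(b) applies.
\end{proof}

Taking for $M$ a star with three leaves, we obtain the following theorem.

\begin{theorem}\label{thm:precision}
For infinitely many $n$ there is an $n$-vertex tree that is a UDC graph, but in each of its UDC representations two disjoint disks have distance at most $2^{-2^{\Omega(n^{1/6})}}$.
\end{theorem}

\section{Hardness for trees}\label{sec:hard}

We reduce from ETR-INV. An instance consists of equations of the forms $x=1$, $x+y=z$ and $xy=1$, and asks for a solution with all variables in $[1/2,2]$. This problem is \ER-complete~\cite{AAM}. We turn it into a planar system of constraints on translations (Section~\ref{sub:net}), draw this system as a tree of segments (Section~\ref{sub:scaffold}), and build the segments from disks (Section~\ref{sub:rods}).

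\subsection{Networks of translations}\label{sub:net}

Let $S=\{e^{i\theta}:0<\theta<\pi/3\}$, and let $S^*$ be its closure. A \emph{network} is a plane directed multigraph with two kinds of edges. A \emph{joint} is labeled by a sixth root of unity $\zeta$. A \emph{link} is labeled by a vector $\lambda\in\Lambda$ of length $O(1)$. A \emph{solution} assigns a point $t_A\in\mathbb C$ to each node $A$ such that
\[
t_B-t_A\in\zeta S\ \text{ for each joint }AB,\qquad t_B-t_A=\lambda\ \text{ for each link }AB.
\]
A network is \emph{normal} if its joints form a spanning tree directed away from a root on the outer face.

\begin{lemma}\label{lem:net}
From an ETR-INV instance one can compute in polynomial time a normal network of bounded degree, with $m$ edges say, as follows. For a yes-instance, the network has a solution. For a no-instance, whenever $t_B-t_A\in\zeta S^*$ for all joints, some link has $|t_B-t_A-\lambda|\ge2^{-2^{O(m)}}$.
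\end{lemma}
\begin{proof}
Express $xy=1$ as $(x+y)^2=x^2+y^2+2$, and the range of $x$ as $2x=1+a^2$ and $x+b^2=2$. With auxiliary variables we get short linear equations and equations $y=x^2$. This system has a real solution exactly for yes-instances, and then it has one in $[-16,16]$.

\textbf{Unit vectors.} We pass to linear equations whose unknowns range over arcs $\zeta S$. The new system will be solvable for a yes-instance, and unsolvable even over the closed arcs for a no-instance. An \emph{inversor} consists of unknowns $z\in S$, $w\in\bar\omega S$, $u\in\omega S$, $v\in-\omega S$ and the equation $2z+v=2w+u$. Its \emph{input} is $X=z+v/2$, and its \emph{output} is $I=(4z-2u)/3$.

Even over the closed arcs we have $X\ne0$ and $u\ne v$. Hence $2z$ and $2w$ are the two intersection points of the circles of radius~2 about~0 and of radius~1 about $2X$. They are symmetric about the line $\mathbb RX$, so $z\bar v=\bar wu$. It follows that
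\[
(2z-u)\,2\bar X=2z(2\bar z+\bar v)-u(2\bar w+\bar u)=3,
\]
that is, $I=1/\bar X$. Conversely, $X=1$ is attained in the open arcs by $z=\bar w=(7+i\sqrt{15})/8$ and $u=\bar v=(1+i\sqrt{15})/4$. The circles meet transversally, so every $X$ near~1 is attained.

Fix a small rational constant $\delta>0$. For each real variable $x$ take an inversor, and let $x$ stand for the expression $(X-1)/(\delta\sqrt{-3})$, where $\sqrt{-3}=2\omega-1$. Add an unknown $u'\in S$ and the equation
\[
(3+5\omega)(2I-1)=7u'.
\]
Since $|3+5\omega|=7$, it implies $|2-\bar X|=|X|$, which says that $x$ is real. Since $(3+5\omega)/7\in S$, it can be satisfied for every $x\in[-16,16]$. We keep the linear equations between the variables. For each equation $y=x^2$ we take three more inversors, set their inputs equal to $1+\delta x$, $1-\delta x$ and $1-\delta^2y$, and require $I_1+I_2=2I_3$ for their outputs. For real $x,y$, the last equation is equivalent to $y=x^2$.

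Write each unknown as a sixth root of unity times an unknown in $S$, and clear denominators. As $\omega$ and $\omega^2$ generate $\Lambda$, we obtain unknowns $y_1,\dots,y_n\in S$ and equations of the form $\sum\zeta y_j=\lambda$. Each has boundedly many terms, every $\zeta$ is in $\{\pm\omega,\pm\omega^2\}$, and $\lambda\in\Lambda$ is bounded.

\textbf{The grid.} List all terms, equation by equation, as $\zeta_ly_{j(l)}$ for $l=1,\dots,n'$. Take a grid with nodes $[l,j]$, where $0\le l\le n'$ and $0\le j\le n$. Add joints from $[l-1,j]$ to $[l,j]$ with label $\zeta_l$, and from $[l,j-1]$ to $[l,j]$ with label~1.

Suppose that these joints are satisfied over the closed arcs. The edge vectors around a cell satisfy $x+y'=y+x'$ with $x,x'\in\zeta_lS^*$ and $y,y'\in S^*$. For unit vectors this implies that $x=x'$, or that $x=y$ and $x'=y'$, or that $x=-y'$ and $x'=-y$. Since $\zeta_lS^*$ meets each of $S^*$ and $-S^*$ in at most one point, we get $x=x'$ and $y=y'$ in every case. So column $l$ of cells has a single horizontal edge vector $x_l$, and row $j$ has a single vertical edge vector $y_j$.

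For each $l$, one of $\zeta_l\pm1$ is a sixth root of unity. In the cell in column $l$ and row $j(l)$, add the diagonal with vector $x_l\pm y_{j(l)}$ as a joint with this label. It is satisfied if $x_l=\zeta_ly_{j(l)}$. Conversely, its unit length forces $x_l/y_{j(l)}\in\{\zeta_l,\bar\zeta_l\}$. The second value is impossible because $\zeta_lS^*$ and $\bar\zeta_lS^*$ are disjoint. Each equation now becomes a link between two nodes of the bottom row, drawn below the grid.

The bottom row and the vertical joints form a spanning tree rooted at $[0,0]$. Replace every other joint $AB$ by a joint $AB'$ with the same label and a link $B'B$ with label~0. The network is now normal.

\textbf{The gap.} In lattice coordinates, $S^*$ is given by $x^2+xy+y^2=1$ and $x,y\ge0$. The sum of $|t_B-t_A-\lambda|^2$ over all links is a quadratic integer polynomial on a product of at most $m$ copies of $S^*$. For a no-instance its minimum is positive. Jeronimo, Perrucci and Tsigaridas~\cite[Theorem~1]{JPT} proved that a nonzero minimum of a polynomial on a compact connected component of a basic closed semialgebraic set in $\mathbb R^\nu$ has absolute value at least $(2^{4-\nu/2}Hd^\nu)^{-\nu2^\nu d^\nu}$. Here all polynomials have integer coefficients, $d$ is an even bound on their degrees, and $H$ bounds both their coefficients and twice the total number of variables and constraints. With $d=2$, $\nu\le2m$ and $H=O(m)$, the claim follows.
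\end{proof}

\subsection{Scaffolds}\label{sub:scaffold}

A \emph{scaffold} is a rooted tree of directed segments that have lattice directions and endpoints in $\Lambda$. Each segment other than the root starts at an interior point of its parent and turns left or right by $60^\circ$ relative to it. No two segments start at the same point. Some disjoint pairs of leaf segments form \emph{stops}: one of them, the \emph{pin}, ends at an interior point of the other, the \emph{wall}, and is not parallel to it. There are no other intersections. The \emph{normal} of a stop is the unit normal of the wall that points away from the pin. Some left-turning segments are marked as \emph{loose}.

A scaffold \emph{represents} a normal network if it is partitioned into subtrees, one \emph{body} for each node, with two properties. First, for each joint $AB$ with label $\zeta$, the top segment of the body of $B$ is loose, has direction $\zeta$, and has its parent in the body of $A$. These are all the loose segments. Second, for each link $AB$ there are three stops with walls in the body of $A$, pins in the body of $B$, and normals $i,i\omega^2,i\omega^4$. These are all the stops.

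Without an embedding we cannot prescribe to which side a segment turns. A \emph{variant} of a scaffold keeps the root, all lengths, and the position at which each segment starts along its parent. It may use any turning angles $\pm60^\circ$, and for loose segments also $\pm120^\circ$. Two segments \emph{cross} if they are not parallel and share a point interior to both. A scaffold is \emph{locked} if every variant without crossings agrees with it, up to one global reflection, on all loose segments, pins and walls and on their ancestors.

\begin{lemma}\label{lem:scaffold}
For a normal network of bounded degree one can compute in polynomial time a locked scaffold of polynomial total length that represents it. Its root starts at the origin in direction~1, and the scaffold meets the cone $C$ only in the origin.
\end{lemma}
\begin{proof}
\textbf{Drawing.} Replace each link by three parallel edges and subdivide every edge once. Replace each original node by a tree of maximum degree~3, and add a pendant edge at the root in the outer face. Direct the edges away from the pendant edge along the tree of joints, and direct both halves of each subdivided link towards its middle. This plane graph has an orthogonal grid drawing of polynomial size~\cite{Tamassia}. We read its coordinates as lattice coordinates and refine the grid.

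Clear a small disk around each vertex and each bend. At a branching vertex, insert a segment with two children. In the middle of a joint, insert a segment with a loose child of the required direction, and give that child a single child, turning right. In the middle of a link edge, insert a stop with the required normal. Reconnect the at most three incident edges inside the disk by disjoint lattice paths that turn by $60^\circ$ at a time. There are finitely many local situations, so a constant refinement suffices. At each turn of a path, extend the incoming segment by one unit and make the outgoing segment its child.

This scaffold represents the network. By prolonging the pendant edge, we may assume that the root runs from $(0,0)$ to $(0,2)$, that its only child starts at $(0,1)$ and turns left, and that all segments but the root lie in $\{(x,y):y\ge1\}$.

\textbf{Locking.} Scale by~20. Give each non-leaf segment $g$ a parallel \emph{partner} $g'$ on the next lattice line to its right. Attach the left-turning children of $g$ and their partners to $g$. Attach the right-turning children and their partners to $g'$. This changes lengths by at most two units and creates no further intersections. If $g$ was loose, move the mark to $g'$. The child of $g$ is attached to $g'$, and $g$ becomes a leaf in the body of its parent.

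The old root $g_1$ and its partner $g_2$ have length~40 and start at $(0,0)$ and $(1,0)$. Make them children of a new root from $(-1,0)$ to $(4,0)$. Give the new root two right-turning children $g_3,g_4$ of length~40, starting at $(2,0)$ and $(3,0)$. Finally, give each of $g_1,\dots,g_4$ an extra child of length~4 that starts at distance~5 along it and turns away from the parallel segment next to it. After a translation by $(1,0)$, the statement about $C$ holds.

Consider a variant without crossings. If three of $g_1,\dots,g_4$ turned to the same side, the extra child of the middle one would cross one of the other two. So two turn to each side. After a reflection, $g_1$ turns left and has one of $g_2,g_3,g_4$ close by on its right. This forces the children of $g_1$ to turn left.

We continue from the top down. Let $g$ and $g'$ be in their intended positions. A child of either one that turned to the wrong side would cross the other. Hence all their children that are not loose are in place. A loose child that turned left by $120^\circ$ would cross the parallel segment that starts one unit before it. So the loose children are in place as well.
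\end{proof}

\subsection{Rods and junctions}\label{sub:rods}

We now turn the scaffold into a tree $M$. We describe each gadget together with its \emph{ideal} position.

A \emph{rod} has a \emph{spine} $v_1,\dots,v_L$ with $v_j$ at $(j,0)$. For $j<L$, the vertex $v_j$ carries two \emph{arms}. These are paths of two vertices, one at $(j,1),(j,2)$ and one at the mirror images. The vertex $v_L$ has three leaves, at $(L,1)$, $(L+1,0)$ and $(L+1,-1)$. We treat the outer two as short arms and call the middle one the \emph{tip}. On each side, the ends of the full arms form an \emph{outer row}.

A \emph{junction} at $v_j$ attaches the first spine vertex $q$ of a child rod to the end $p$ of one arm of $v_j$. We describe junctions that turn left, so the child rod has direction $\omega$. Those that turn right are their reflections in the spine. There are two kinds.

\begin{itemize}
\item In a \emph{rigid junction}, $q$ is the only child of $p$. In addition, both arms of $v_{j-1}$ end in a \emph{fork}: the end of the arm has two children, each with one leaf child. Take $p$ as the origin. Then $q$ is at $(0,1)$. The fork at $(-1,0)$ has children $f$ at $(-2,1)$ and $f'$ at $(-1,1)$. The leaf $f''$ of $f'$ is at $(-2,2)$. The leaf of $f$ is at $f+e^{5\pi i/6}$, where it has no false contact. The other fork is the reflection of this one in the spine.
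\item In a \emph{loose junction}, $p$ has a single child $w$ at $p+z$, where $z\in\omega S^*$ is a parameter. Take $w$ as the origin. It has four children. One is $q$ at $(0,1)$. Two are at $(\pm1,0)$ and have one leaf each, at $(\pm2,0)$. The fourth is at $(-1,1)$ and has two leaves, at $(-2,1)$ and $(-2,2)$.
\end{itemize}
In both cases, the vertices at $(1,0),(2,0),(-1,1),(-2,2)$ form a wedge for $q$.

Let the scaffold have $\mu$ segments, and scale it by $s=c_2\mu$ for a large even constant $c_2$. For each segment take a rod whose parameter $L$ is the scaled length. If a segment starts at distance $d$ along its parent, attach its rod by a junction at the spine vertex $v_{d-2}$ of the parent rod, or at $v_d$ if the parent is the root. The junction is loose exactly if the segment is loose.

A loose junction translates everything below it by its edge vector $w-p$. For a joint with label $\zeta$, this vector ranges over $\zeta S^*$. The ideal placements of $M$ therefore correspond to the assignments $(t_A)$ that vanish at the root and satisfy all joints over the closed arcs. In such a placement, the spines in the body of $A$ run along their segments translated by $t_A$, and $|t_A|\le\mu$.

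Finally, we change the length of each pin by $O(1)$. If it belongs to a link $AB$ with label $\lambda$, we choose the length so that for $t_B-t_A=\lambda$ the tip is on the last lattice line before the near outer row of the wall. No vertex of the pin is further in the direction of the normal than its tip. This completes the tree $M$. Its number $N$ of vertices is polynomial.

\begin{lemma}\label{lem:sound}
There is a constant $c_3$ with the following property. If the root of $M$ has an $\eta$-wedge in a packing and $c_3^N\eta\le1$, then there is an assignment with $t_B-t_A\in\zeta S^*$ for all joints and $|t_B-t_A-\lambda|\le c_3^N\eta$ for all links.
\end{lemma}
\begin{proof}
We locate the vertices in $O(N)$ steps, each of which multiplies the error by a constant. So all errors are at most $\eta'=2^{O(N)}\eta$, which is small if $c_3$ is large.

\textbf{Rods.} Suppose that $v_1$ has a wedge. Saturating $v_1$ locates its children at $(1,1),(2,0),(2,-1)$. Because $(0,2)$ is occupied, the point $(1,1)$ has only two free neighbors, and so does its mirror image. Hence $v_2$ is at $(2,0)$. After saturating $v_2$, the vertex at $(1,1)$ has only the free neighbor $(1,2)$, so its child is there. The other side is symmetric. Now $v_2$ has a wedge. By induction, the spine and all arms are located, up to exchanging the two arms of a spine vertex.

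\textbf{Rigid junctions.} By symmetry let $p$ be on the left, and take it as the origin. The vertex at $(-1,0)$ carries a fork. Saturating it fills $(-2,1)$ and $(-1,1)$. Saturating $p$ then puts $q$ at $(0,1)$. After saturating $q$, the vertex at $(-1,1)$ has only the free neighbor $(-2,2)$, and its leaf completes a wedge for $q$.

\textbf{Loose junctions.} Again let $p$ be on the left. Its four located lattice neighbors force $w-p$ to be close to a vector $z\in\omega S^*$. Consider the ideal positions for this $z$, and let $l\in\{-1,0,1\}$. The unit circles about $w+l$ and $p+l\pm1$ meet in $p+l$ and $w+l\pm1$, at an angle bounded away from zero. So the open lower half of the unit circle about $w+l$ is covered by the open disks of radius~1 about $p+l-1$, $p+l$ and $p+l+1$. For the children of a vertex located at $w+l$, this is the restriction that an occupied row of $w+\Lambda$ just below $w$ would impose. We may therefore saturate in the lattice $w+\Lambda$ and treat that row as occupied.

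Take $w$ as the origin. Its children are located at $(1,0),(0,1),(-1,1),(-1,0)$. The points $(\pm1,0)$ have only two free neighbors, so $q$ is at $(0,1)$ or $(-1,1)$. These cases are symmetric and correspond to turns by $60^\circ$ and $120^\circ$. Suppose that $q$ is at $(0,1)$, and saturate it. The vertex at $(1,0)$ now has only the free neighbor $(2,0)$, so it has exactly one leaf, located there. The vertices at $(-1,1)$ and $(-1,0)$ have two free neighbors each, one of which is shared. Saturate first the one with two leaves and then the other. This fills $(-2,0),(-2,1),(-2,2)$, and $q$ has a wedge.

\textbf{The scaffold.} We have shown that every spine is almost straight and runs within distance $O(\mu)$ of its segment in some variant of the scaled scaffold. If two segments of this variant crossed, each would extend at least $s$ beyond the crossing in both directions, so the two spines would intersect. But two intersecting unit edges with distinct endpoints have two endpoints at distance less than~1. Hence the variant has no crossing. Since the scaffold is locked, all pins and walls are, after a reflection, $\eta'$-located at their positions in an ideal placement. Let $(t_A)$ be its assignment.

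\textbf{Stops.} Consider a stop with normal $n$ for a link $AB$, and suppose that $\tau=\langle t_B-t_A-\lambda,n\rangle>0$. In the ideal placement, the tip and the spine vertices of the pin have signed distances $\tau-j\sqrt3/2$, for $j=1,2,\dots$, from the line of the near outer row. One of them is thus within $\sqrt3/2-\min(\tau,\sqrt3/4)$ of this line. As $|t_B-t_A|=O(\mu)$ is small compared with $s$, its projection onto the line is within $1/2$ of a vertex of the row. Consequently
\[
\tfrac14+\bigl(\tfrac{\sqrt3}2-\min(\tau,\tfrac{\sqrt3}4)\bigr)^2\ge(1-2\eta')^2,
\]
which gives $\tau=O(\eta')$. This upper bound holds for three normals at mutual angles of $120^\circ$. Hence $|t_B-t_A-\lambda|=O(\eta')$.
\end{proof}

It remains to show that all false contacts in $M$ can be opened at once.

\begin{lemma}\label{lem:complete}
If the network has a solution, then $M$ has an openable standard packing.
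\end{lemma}
\begin{proof}
Take the ideal placement for the solution. Rods of disjoint segments have distance at least $s\sqrt3/2-O(\mu)$. At a stop, the pin and the wall lie on different rows of a common lattice. At a loose junction, $z$ lies in the open arc, so $|z+l|>1$ for all integers $l\ne0$. Hence the placement is a packing, and it is standard by Lemma~\ref{lem:scaffold}.

We count the vertices of a junction, except $q$, as part of the parent rod. Each edge belongs to the rod of its child vertex. The false contacts are the following, up to reflection in a spine and in the local coordinates used above.
\begin{enumerate}
\item[(I)] Contacts within a rod. An arm vertex $(j,l)$ touches $(j+1,l)$ and $(j+1,l-1)$. At a fork, $f$ touches $(-2,0)$, $f'$ and $f''$, and $f'$ touches $(0,0)$. At a loose junction, $w+l$ touches $p+l$ for $l=\pm1,\pm2$. Moreover, relative to $w$, the vertex $(-1,1)$ touches $(-1,0)$, and $(-2,1)$ touches $(-1,0)$, $(-2,0)$ and $(-2,2)$.
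\item[(II)] Contacts between a rod and a child rod. The wedge touches the child rod as an additional pair of arms with index~0 would. At a rigid junction, $(3,0)$ also touches $(2,1)$.
\item[(III)] Contacts between a pin and a wall. Their directions make an angle of $30^\circ$ with the normal.
\end{enumerate}

A \emph{flex} assigns a real \emph{rate} $d_e$ to every edge. Regard an edge $e$ as the vector from parent to child, and let $V(x)=\sum d_ee$ over the path from the root to $x$. If each edge is turned counterclockwise by $\sigma d_e$, then $x$ moves by $i\sigma V(x)+O(\sigma^2)$. Let $V(y)-V(x)=(\alpha,\beta)$. Up to the factor $\sqrt3/2$, the derivative of $|y-x|$ at $\sigma=0$ is
\begin{equation}\label{eq:gain}
-\beta,\quad\alpha,\quad\alpha+\beta\qquad\text{for}\qquad y-x=(1,0),\quad(0,1),\quad(-1,1),
\end{equation}
respectively. We call the derivative, in this normalization, the \emph{gain} of the contact. It suffices to find a flex in which all false contacts have positive gain. We combine several flexes. Unspecified rates are~0, and reflecting a gadget negates its rates.

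\textbf{The flex $A_R$ of a rod $R$.} Give the left arms rate $1$ and the right arms rate $-1$. For each left-turning junction at $v_j$, give rate $1$ to the two spine edges before $v_j$ and rate $-1$ to the two after it. If the junction is rigid, give rate $1$ to all edges of both forks. If it is loose, give rate $-1$ to the edges leading to $w+1$ and $w+2$, and rate $1$ to the five edges on the other side of $q$.

By~\eqref{eq:gain}, the contacts of the arms have gain $0$ or $1\pm d\ge0$, where $d$ is the rate of a spine edge. Each fork rotates rigidly together with the three outer row vertices next to it. At a loose junction, $V(w+l)=V(p+l)$, and the five vertices reached by edges of rate~1 rotate rigidly about $w$. So all contacts of type~(I) in $R$ have nonnegative gain.

A child rod only translates under $A_R$. Seen from this rod, the left half of its wedge rotates at rate $1$ and the right half at rate $-1$ about the parent of $q$. By~\eqref{eq:gain}, the wedge contacts have gain $1$ or $2$, and the contact between $(3,0)$ and $(2,1)$ has gain $2$. So all contacts of type~(II) between $R$ and its children have positive gain.

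\textbf{The flex $B_R$.} Give the left arm of $v_j$ rate $2(L+1-j)$ and the right arm the opposite rate. These numbers are positive and decrease with $j$, so all contacts of the arms have positive gain. At a fork, use the coordinates of the rigid junction and subtract the value of $V$ at the origin. Then $V=(0,-4l)$ at the outer row vertex $(l,0)$. Give the edges leading to $f,f',f''$ the rates $-1,-2,-2$. This yields
\[
V(f)=(1,3),\qquad V(f')=(0,2),\qquad V(f'')=(2,0),
\]
and the four contacts listed in~(I) have gains $1,1,1,2$. At a loose junction, go through the vertices $(1,0)$, $(2,0)$, $(-1,0)$, $(-2,0)$, $(-1,1)$, $(-2,1)$, $(-2,2)$ in this order. For each of them, its false contacts with the outer row and with earlier vertices of this list lie strictly on one side of the line through its parent edge. A sufficiently large rate of the appropriate sign on that edge makes their gains positive. So under $B_R$, all contacts of type~(I) in $R$ have positive gain.

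\textbf{The flex $F$.} Start with $\sum_RA_R$. Each wedge now moves exactly like a pair of arms of its child rod, and the contact between $(3,0)$ and $(2,1)$ has gain~0. Hence all contacts of types~(I) and~(II) have nonnegative gain. The spine rates around each junction cancel, so $|V(x)|=O(\mu)$ for all $x$, with a constant independent of $c_2$.

On each wall, give the $s/2$ spine edges after $v_1$ a common rate $\pm1$, so that the rest of the wall acquires an additional speed $s/2$ in the direction of the normal. Walls have no junctions, so the gains just considered remain nonnegative. The stop lies beyond these edges. Thus for large $c_2$, all contacts of type~(III) have positive gain. Call the resulting flex $F$.

\textbf{The combination.} Let $d(R)$ be the depth of $R$ in the scaffold. For small $\delta>0$, consider
\[
F+\sum_R\bigl(\delta^{2d(R)+1}A_R+\delta^{2d(R)+2}B_R\bigr).
\]
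A contact of type~(III) has positive gain because of $F$. A contact of type~(I) in $R$ is affected only by $F$, $A_R$ and $B_R$. The first two contribute nonnegative gains, and the third a positive gain. A contact of type~(II) between $R$ and a child $R'$ has nonnegative gain under $F$ and positive gain under $A_R$. The only other terms that affect it are $B_R$, $A_{R'}$ and $B_{R'}$, and these carry higher powers of $\delta$. So all gains are positive.
\end{proof}

We can now combine the lemmas.

\begin{theorem}\label{thm:main}
The UDC recognition problem is \ER-complete for trees, both if an arbitrary embedding is allowed and if a combinatorial embedding is specified. This holds even for trees of maximum degree~5 and bounded pathwidth.
\end{theorem}
\begin{proof}
The conditions on distances and cyclic orders are polynomial conditions on the coordinates, so both problems are in \ER.

Given an ETR-INV instance, construct the network of Lemma~\ref{lem:net}, the scaffold of Lemma~\ref{lem:scaffold} and the tree $M$. Apply Lemma~\ref{lem:press} with $k$ a sufficiently large even constant multiple of $N+m$. This yields a tree $T$ in polynomial time.

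For a yes-instance, $T$ is a UDC graph by Lemmas~\ref{lem:complete} and~\ref{lem:press}(b). The representation is a small perturbation of an explicit packing. The embedding of that packing does not depend on the solution, so the reduction can output it as well.

For a no-instance, suppose that $T$ has a packing, with any embedding. Lemmas~\ref{lem:press}(a) and~\ref{lem:sound} give an assignment that satisfies all joints over the closed arcs and all links up to an error of $O(c_3^N2^{-2^{k-1}})$. By the choice of $k$, this contradicts Lemma~\ref{lem:net}.

The vertices $x_0$ and $w$ have degree~5, and all others have degree at most~4. To bound the pathwidth, say that a rooted tree has \emph{rank} at most $r$ if it can be partitioned into downward paths so that every root-to-leaf path meets at most $r$ of them. Its pathwidth is then at most $r$. The joints form a tree of rank at most~3. The network has bounded degree. Hence the part of $M$ in one body consists of boundedly many downward paths, to which single rods, ends of rods and trees of bounded size are attached. So this part has bounded rank. Lifting each path of joints to a downward path through the corresponding bodies shows that $M$ has bounded rank. The presses, the blades and the polygon increase the rank by a constant.
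\end{proof}

Since the trees for no-instances have no packing at all, Theorem~\ref{thm:main} also holds for weak representations. Moreover, Dewar~\cite{Dewar} showed that the join of a graph $G$ with $K_2$ is the contact graph of a sphere packing in $\mathbb R^3$ with algebraically independent radii exactly if $G$ is both a forest and a UDC graph. Recognizing such contact graphs is therefore \ER-hard, which confirms his conjecture that it is \NP-hard. Our reduction does not determine the complexity of UDC recognition for trees of maximum degree 3 or~4.

\end{document}
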